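\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bw}{\bar\omega}

\begin{document}

\title[Sharp stability thresholds in a periodic channel]{Sharp stability thresholds for plane ideal flows in a periodic channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady Euler flows with vorticity $g(\Psi)$ in a periodic channel of length $L$ and height $H$. G.~Wang proved that they are nonlinearly stable if $0\le g'\le\Lambda_1$, where $\Lambda_1$ is an explicit eigenvalue. For shear flows with $g'>0$ whose stream function takes no value more than twice, as is automatic under Wang's bound, we prove that nonlinear stability is equivalent to spectral stability. The critical length is included. We also show that Wang's non-shear flow, known to be stable for $H/L\le\sqrt3/2$, loses stability at a single aspect ratio, which lies between $\sqrt5/2$ and $\sqrt6/2$. Smooth stable non-shear flows nevertheless exist for every aspect ratio.
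\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Euler equation in a periodic channel}
Let $D=\mathbb T_L\times(0,H)$, with coordinates $(x,y)$, and put $k=2\pi/L$. An ideal flow in $D$ tangent to the walls is determined by its vorticity $\omega$ and its constant flux $Q$. It evolves by
\[
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \psi=\G\omega+Qy/H,
\]
where $\nabla^\perp=(\partial_y,-\partial_x)$ and $\G$ inverts the Dirichlet Laplacian $-\Delta$. A change of $Q$ only translates the vorticity in $x$ at constant speed. Smooth data give global smooth solutions, which conserve
\begin{itemize}
\item[(C1)] the energy $E(\omega)=\frac12\int_D\omega\,\G\omega$;
\item[(C2)] the impulse $I(\omega)=\int_Dy\,\omega$;
\item[(C3)] the distribution function of $\omega$.
\end{itemize}
We consider solutions $\Psi\in C^2(\bar D)$ of
\begin{equation}\label{eq}
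-\Delta\Psi=g(\Psi),\qquad \Psi\text{ constant on each wall},\qquad g\in C^1(\mathbb R).
\end{equation}
Such a $\Psi$ is the stream function of a steady flow, and $\Psi+\lambda y$ is that of a flow traveling at speed $\lambda$. The flow is a \emph{shear flow} if $\Psi=\Psi(y)$. We write
\[
\bw=g(\Psi),\qquad K=g'(\Psi),\qquad \mathcal O=\{\bw(\cdot+a,\cdot):a\in\mathbb R\}.
\]

\begin{definition}\label{def}
An \emph{admissible map} is a continuous map $\zeta:\mathbb R\to L^p(D)$ that conserves (C1)--(C3). The flow \eqref{eq} is \emph{stable} if for all $p\in(1,\infty)$ and $\varepsilon>0$ there is $\delta>0$ such that every admissible map satisfies
\[
\|\zeta(0)-\bw\|_{L^p}<\delta\quad\Longrightarrow\quad\sup_t\dist_{L^p}(\zeta(t),\mathcal O)<\varepsilon .
\]
It is \emph{unstable} if there is $\varepsilon_0>0$ for which there are smooth Euler flows with $\|\omega(0)-\bw\|_{L^\infty}$ arbitrarily small and $\sup_t\dist_{L^1}(\omega(t),\mathcal O)\ge\varepsilon_0$.
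\end{definition}

Smooth Euler flows are admissible maps. So stability implies orbital Lyapunov stability in every $L^p$, $1<p<\infty$, and instability excludes it in every $L^p$. For shear flows $\mathcal O=\{\bw\}$.

\subsection{Arnold's stability theorems and their extensions}
Arnold \cite{A1,A2} proved nonlinear stability when $K<0$ and when $0<K<\pi^2/H^2$. Wolansky and Ghil \cite{WG1,WG2} and Lin \cite{LinCMP} weakened the second condition to strict definiteness of a second variation constrained by all Casimirs. Burton \cite{B} derived stability from strict local maximality of the energy among rearrangements. Combining these ideas, Wang \cite[Theorems 1.2, 1.3 and Remark 1.7]{W} proved stability in the sense of Definition \ref{def} when
\begin{equation}\label{wang}
0\le K\le\Lambda_1:=\min\Big\{\frac{4\pi^2}{H^2},\,\mu\Big\},\qquad \mu:=k^2+\frac{\pi^2}{H^2}.
\end{equation}
This covers non-shear flows only if $H/L\le\sqrt3/2$, that is, if $\Lambda_1=\mu$. A version for general bounded domains is in \cite{WWZ}.

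The linear theory of shear flows with $K>0$ is complete. Let $\kappa$ be the lowest eigenvalue of
\[
-\partial_y^2+k^2-K\quad\text{on }(0,H),\ \text{with Dirichlet conditions}.
\]
A nontrivial such flow has a growing mode exactly when $\kappa<0$; see Lin \cite{Lin} and Lin--Xu \cite{LX}. Among non-shear flows, the Kelvin--Stuart vortices are stable under co-periodic perturbations in the unbounded strip \cite{LLZ}, and the Taylor--Green vortex is unstable on the square torus \cite{CCDV}.

\subsection{Main results}
For shear flows we replace \eqref{wang} by the sign of $\kappa$ and the geometric condition
\begin{equation}\label{H}
\Psi\text{ takes no value more than twice in }(0,H).\tag{H}
\end{equation}
Call a shear flow a \emph{free jet} if $\bw\not\equiv0$, $\int_0^H\bw\,dy=0$, and $\bw$ vanishes near one of the walls. This cannot happen if $K>0$.

\begin{theorem}\label{thm1}
Let $\Psi=\Psi(y)$ be a nonconstant solution of \eqref{eq}.
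\begin{itemize}
\item[(i)] If $K>0$ on $[0,H]$ and $\kappa<0$, the flow is unstable.
\item[(ii)] If $K>0$ on $[0,H]$, $\kappa\ge0$ and \eqref{H} holds, the flow is stable.
\item[(iii)] If $K\ge0$, $\kappa>0$, \eqref{H} holds and the flow is not a free jet, it is stable.
\end{itemize}
In particular, if $K>0$ and \eqref{H} holds, the flow is stable if and only if $\kappa\ge0$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $0\le K\le\mu$. If $K\not\equiv\mu$, the flow is a shear flow. If it is a shear flow that satisfies \eqref{H} and is not a free jet, it is stable. These two conditions hold for every nonconstant $\Psi(y)$ with $0\le K\le4\pi^2/H^2$.
\end{corollary}

Thus Theorem \ref{thm1} contains Wang's theorem for all shear flows, and the whole of it when $H/L>\sqrt3/2$.

\begin{remark}
The mixing layer $\Psi'=\tanh(y-H/2)$ has $g(s)=-e^{-2s}$ and $K=2\sech^2(y-H/2)$, and it satisfies \eqref{H}. With this $g$, condition \eqref{wang} requires $H\le\sqrt2\pi$. Theorem \ref{thm1} decides stability for all $L$ and $H$. For instance, the flow is stable for every $H$ when $L\le2\pi$, because $-\partial_y^2-2\sech^2y\ge-1$.
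\end{remark}

Our next two theorems concern non-shear flows. The first treats the flow of \cite[Corollary 1.9]{W}, for which $K\equiv\mu$.

\begin{theorem}\label{thm2}
There is a number $\rho_*\in(\sqrt5/2,\sqrt6/2)$ such that the flow
\[
\Psi=\cos(kx)\sin(\pi y/H)
\]
is stable if $H/L<\rho_*$ and unstable if $H/L>\rho_*$.
\end{theorem}

\begin{theorem}\label{thm3}
For every $L,H>0$ there is a one-parameter family of smooth stable non-shear solutions of \eqref{eq}.
\end{theorem}

Neither side condition in Theorem \ref{thm1} can be dropped.

\begin{proposition}\label{prop}
A free jet is never stable. If $m>0$ and $m^2>\Lambda_1$, the flow $\Psi=\sin m(y-H/2)$ is not stable. It is unstable if $m^2>\mu$.
\end{proposition}

\begin{remark}
So, without a further hypothesis, $\Lambda_1$ is the optimal constant in \eqref{wang} for every $H/L$. For $H/L\le\sqrt3/2$ this is shown by actual Euler flows. For $4\pi^2/H^2<m^2\le\mu$, and for free jets, we only use admissible maps. This rules out any stability proof based on (C1)--(C3) alone, but we do not decide whether these flows are Lyapunov stable for the Euler equation. The case $H/L=\rho_*$ of Theorem \ref{thm2} also remains open.
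\end{remark}

\subsection{Outline of the proofs}
We show that $\mathcal O$ is a strict local maximizer of $E$ under the constraints (C2) and (C3). For Theorem \ref{thm1} we continue $\Psi$ periodically in $y$. Condition \eqref{H} says that the channel fits into one period. On a full period, the Casimirs control every $x$-independent perturbation except the shift in $y$, whatever the size of $K$. The impulse then controls the shift.

When $\kappa=0$ the second variation is degenerate. A neutral perturbation of size $b$ pushes the stream function beyond its original range, and this costs energy of order $b^{5/2}$. The same gain is used in \cite{WZZ} for the flow $\cos x$ on the square torus, where $g$ is linear. Here $g$ is only $C^1$, and we must show that the Taylor remainder is $o(b^{5/2})$.

For Theorem \ref{thm2}, the relevant constrained eigenvalue is convex in a suitable parameter, which gives a single threshold. The flows of Theorem \ref{thm3} bifurcate from a critical mixing layer.

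\subsection{Organization of this paper}
Section \ref{s2} contains general criteria for stability and instability. Section \ref{s3} proves Theorem \ref{thm1}, Corollary \ref{cor} and Proposition \ref{prop}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{s4} and \ref{s5}.

\section{Rearrangements and stability criteria}\label{s2}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$. The $x$-average of $w$ is $w^0$, and $w^\perp=w-w^0$. Let $\mathcal R$ be the set of rearrangements of $\bw$, let $\bar{\mathcal R}$ be its weak closure, and let $\mathcal I=\{\omega:I(\omega)=I(\bw)\}$. Since $\Psi-\G\bw$ is an affine function of $y$,
\begin{equation}\label{En}
E(\bw+h)-E(\bw)=\langle h,\Psi\rangle+\tfrac12\langle h,\G h\rangle\qquad\text{if }\bw+h\in\bar{\mathcal R}\cap\mathcal I.
\end{equation}

\subsection{Inequalities on the rearrangement class}
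In this subsection the domain is $D$ or a flat torus, and $g$ is nondecreasing on the range $[s_-,s_+]$ of $\Psi$. Let $G$ satisfy $G'=g$ on $[s_-,s_+]$, $G'=g(s_+)$ above $s_+$, and $G'=g(s_-)$ below $s_-$. Put
\[
N(s,z)=G(s+z)-G(s)-G'(s)z .
\]
The Legendre transform is used below as in \cite{WG1,W}.

\begin{lemma}\label{ineq}
Let $\omega\in\bar{\mathcal R}$, $\varrho=\omega-\bw$ and $d=-\langle\varrho,\Psi\rangle$. Then
\begin{itemize}
\item[(a)] $d\ge\langle\varrho,v\rangle-\int N(\Psi,v)$ for all $v\in L^\infty$;
\item[(b)] $\|\varrho\|^2\le Cd$;
\item[(c)] $|\langle\varrho,f(\bw)\rangle|\le C\|f'(\bw)\|_{L^\infty}\,d$ for every polynomial $f$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\hat G(a)=\sup_s(as-G(s))$ is bounded on the range of $\bw$, and $\hat G(\bw)=\bw\Psi-G(\Psi)$. For $\omega\in\mathcal R$,
\[
\int\omega(\Psi+v)\le\int\big(\hat G(\omega)+G(\Psi+v)\big)=\int\big(\hat G(\bw)+G(\Psi+v)\big).
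\]
This is (a), which passes to weak limits. If $M>0$ is a Lipschitz constant for $G'$, then $v=\varrho/M$ gives (b).

Let $F'=f$. For $\omega\in\mathcal R$, the identity $\int F(\omega)=\int F(\bw)$ and Taylor's formula give $|\langle\varrho,f(\bw)\rangle|\le\frac12\|f'(\bw)\|_{L^\infty}\|\varrho\|^2$. With (b) this yields (c), both sides of which are weakly continuous.
\end{proof}

\subsection{Burton-type stability criteria}
A \emph{competing sequence} is a sequence $\omega_n\in(\bar{\mathcal R}\cap\mathcal I)\setminus\mathcal O$ such that $\omega_n\to\bw$ in $L^2$ and $E(\omega_n)\ge E(\bw)$. The next lemma is a local form of the criteria in \cite{B,W}.

\begin{lemma}\label{burton}
If there is no competing sequence, the flow is stable.
\end{lemma}

\begin{proof}
Fix $p$. The set $\bar{\mathcal R}$ is bounded in $L^\infty$, and the problem is invariant under translations in $x$. Hence there is $r>0$ such that every $\omega\in\bar{\mathcal R}\cap\mathcal I$ with $\dist_{L^p}(\omega,\mathcal O)\le r$ and $E(\omega)\ge E(\bw)$ lies in $\mathcal O$.

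If stability fails, continuity in time gives $\varepsilon\in(0,r]$, admissible maps $\zeta_n$ and times $t_n$ with $\zeta_n(0)\to\bw$ in $L^p$ and $\dist_{L^p}(\zeta_n(t_n),\mathcal O)=\varepsilon$. The $L^p$ distance between two rearrangement classes is attained from every point of either class \cite[Lemma 3.3]{W}. So there are $\eta_n\in\mathcal R$ with
\[
\|\eta_n-\zeta_n(t_n)\|_{L^p}\le\|\bw-\zeta_n(0)\|_{L^p}\to0 .
\]
Along a subsequence $\eta_n\rightharpoonup\eta\in\bar{\mathcal R}\cap\mathcal I$, with $E(\eta)=E(\bw)$ and $\dist_{L^p}(\eta,\mathcal O)\le\varepsilon$. Thus $\eta\in\mathcal O$. Then $\|\eta_n\|_{L^p}=\|\eta\|_{L^p}$, so the convergence is strong. This contradicts $\varepsilon>0$.
\end{proof}

In nondegenerate cases we recover an orbital version of the criterion of \cite{WG2,LinCMP}. For $K>0$ on $\bar D$ put
\[
q(w)=\int_D\frac{w^2}K-\langle w,\G w\rangle .
\]
Let $W$ be the space of $w\in L^2(D)$ orthogonal to $y$, to $\partial_x\bw$, and to all functions of $\Psi$.

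\begin{lemma}\label{second}
If $K>0$ on $\bar D$ and $q>0$ on $W\setminus\{0\}$, the flow is stable.
\end{lemma}

\begin{proof}
Let $\omega_n=\bw+\varrho_n$ be a competing sequence. Translate $\omega_n$ so that $\bw$ is its nearest point on $\mathcal O$ in $L^2$. Then $\varrho_n\perp\partial_x\bw$. Put $b_n=\|\varrho_n\|$ and $d_n=-\langle\varrho_n,\Psi\rangle$, and assume that $\varrho_n/b_n\rightharpoonup w$. By \eqref{En} and Lemma \ref{ineq}(b),
\[
cb_n^2\le d_n\le\tfrac12\langle\varrho_n,\G\varrho_n\rangle\le Cb_n^2 .
\]
As $\G$ is compact, $w\ne0$. Lemma \ref{ineq}(c) and the density of polynomials give $w\in W$. Apply Lemma \ref{ineq}(a) to $b_nv$ with $v\in L^\infty$, and divide by $b_n^2$. In the limit,
\[
\tfrac12\langle w,\G w\rangle\ge\langle w,v\rangle-\tfrac12\int_DKv^2 .
\]
Letting $v\to w/K$ gives $q(w)\le0$, a contradiction.
\end{proof}

\subsection{An instability criterion}
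Let $B=\nabla^\perp\Psi\cdot\nabla$, which is skew-adjoint on $L^2(D)$. The operator $\mathcal Cw=\nabla^\perp\G w\cdot\nabla\bw$ is compact, and the linearized Euler operator is $\mathcal A=-B-\mathcal C$. Let $\mathcal X$ be $L^2(D)$ or, when $\Psi$ is invariant under $(x,y)\mapsto(-x,H-y)$, the subspace of functions with this symmetry. It is preserved by the Euler flow with the flux of $\Psi$. Results of the following kind are in \cite{BGS,LinIMRN}; we prove the version we need.

\begin{lemma}\label{inst}
Suppose that $\mathcal A$ has an eigenvalue with positive real part on the complexification of $\mathcal X$. Then there is $\varepsilon_1>0$ for which there are smooth Euler flows $\omega(t)\in\mathcal X$ with $\|\omega(0)-\bw\|_{L^\infty}$ arbitrarily small and $\sup_t\|\omega(t)-\bw\|_{L^1}\ge\varepsilon_1$.
\end{lemma}

\begin{proof}
By Duhamel's formula, $e^{\mathcal A}$ is a compact perturbation of the unitary operator $e^{-B}$. Its spectrum outside the unit disk is therefore a nonempty set of isolated eigenvalues of finite multiplicity. So there are $0<\beta<\gamma$ and a real finite-rank spectral projection $P\ne0$ such that
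\[
\|e^{-t\mathcal A}P\|\le Ce^{-\gamma t},\qquad\|e^{t\mathcal A}(1-P)\|\le Ce^{\beta t}\qquad(t\ge0).
\]
For a smooth solution with the flux of $\Psi$, the difference $w=\omega-\bw$ satisfies $\partial_tw+(\nabla^\perp\Psi+\nabla^\perp\G w)\cdot\nabla w=-\mathcal Cw$. With $w_0=w(0)$, this gives
\begin{equation}\label{tr}
\|w(\tau)\|\le\|w_0\|+\int_0^\tau\|\mathcal Cw(t)\|\,dt .
\end{equation}

Fix $\tau$ and take any sequence of solutions with $0<\|w_0\|\to0$. By \eqref{tr}, the functions $z(t)=(w(t)-e^{t\mathcal A}w_0)/\|w_0\|$ are bounded in $L^2$ on $[0,\tau]$. The nonlinear term is $\operatorname{div}(w\nabla^\perp\G w)$, so for $\varphi\in C^1(\bar D)$,
\[
\langle z(t),\varphi\rangle=-\int_0^t\langle\mathcal Cz(s),e^{(t-s)B}\varphi\rangle\,ds+O(\|w_0\|).
\]
By Gronwall's lemma, every weak-$*$ limit of $z$ in $L^\infty(0,\tau;L^2)$ vanishes. The same identity then gives $z(t)\rightharpoonup0$ for each $t$, and hence $Pz(t)\to0$ and $\mathcal Cz(t)\to0$ strongly.

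Put $a=\|e^{\tau\mathcal A}Pw_0\|\ge C^{-1}e^{\gamma\tau}\|Pw_0\|$. Using \eqref{tr} again, we obtain
\[
\|Pw(\tau)\|=a+o(\|w_0\|),\qquad\|w(\tau)\|\le C_1\big(a+e^{\beta\tau}\|w_0\|\big)+o(\|w_0\|),
\]
with $C_1\ge1$ independent of $\tau$. Let $\Gamma=\{w\in\mathcal X:\|w\|\le4C_1\|Pw\|\}$. Choose $\tau$ so large that $a\ge2e^{\beta\tau}\|w_0\|$ and $a\ge4\|Pw_0\|$ for all $w_0\in\Gamma$. Then there is $r>0$ such that $w_0\in\Gamma$ and $\|w_0\|\le r$ imply
\[
\|w(\tau)\|\le2C_1a,\qquad\|Pw(\tau)\|\ge a/2 .
\]
Thus $w(\tau)\in\Gamma$ and $\|Pw(\tau)\|\ge2\|Pw_0\|$.

By iteration, every solution with $0\ne w_0\in\Gamma$ reaches a point of $\Gamma$ with $\|w\|>r$. Since $P$ has finite rank, $\|w\|\le C\|w\|_{L^1}$ on $\Gamma$. Finally, the cone $\Gamma$ has a smooth function $w_*$ in its interior. As initial data we take smooth approximations of $\bw+\delta w_*$ with $\delta\to0$.
\end{proof}

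\section{Proof of Theorem \ref{thm1}}\label{s3}

\subsection{Periodic continuation}
Let $\Psi(y)$ be nonconstant with $K\ge0$. Change $g$ outside $\Psi([0,H])$ so that $g\in C^1(\mathbb R)$, $g'>0$ there, and $g'(s)=1$ for large $|s|$. Then $g_*:=\inf_{\mathbb R}g'\ge0$, and $g_*>0$ if $K>0$ on $[0,H]$.

A primitive $G_0$ of $g$ is convex and coercive. So the solution $\Psi$ of $\Psi''=-g(\Psi)$ extends to a periodic function on $\mathbb R$, with least period $T$. In each period it has one maximum $s_+$ and one minimum $s_-$. Both are nondegenerate, and $\Psi$ is even about them and strictly monotone between them. Hence \emph{condition \eqref{H} is equivalent to $H\le T$.}

We extend $\bw$ and $K$ accordingly and put $U=\Psi'$, so that
\[
U'=-\bw,\qquad\bw'=KU,\qquad U''+KU=0 .
\]
Let $\phi>0$ be the eigenfunction belonging to $\kappa$.

\begin{lemma}\label{zero}
If $\kappa\le0$, then $U$ vanishes at some $y_1\in(0,H)$.
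\end{lemma}

\begin{proof}
Integration by parts gives $(\kappa-k^2)\int_0^H\phi U=\phi'(0)U(0)-\phi'(H)U(H)$. If $U>0$ in $(0,H)$, the left side is negative and the right side is nonnegative. The case $U<0$ is the same.
\end{proof}

\begin{lemma}\label{zonal}
There are $\theta<1$ and a bounded linear map $w\mapsto\ell$ from $L^2(\mathbb T_T)$ into a finite-dimensional space of functions $c\,U+f(\bw)$, with $f$ a polynomial, such that
\[
\int_{\mathbb T_T}K(w-\ell)^2\le\theta\int_{\mathbb T_T}w'^2\qquad\text{for all }w\in H^1(\mathbb T_T).
\]
\end{lemma}

\begin{proof}
Place the origin at the maximum of $\Psi$. Let $\mathcal N$ be the closed span of $U,1,\bw,\bw^2,\dots$ in $L^2(K\,dy)$. The monotone function $\bw$ is injective on $\{y\in(0,T/2):K>0\}$. Hence every even function agrees $K\,dy$-a.e.\ with a function of $\bw$, and so belongs to $\mathcal N$.

Odd functions vanish at $0$ and $T/2$. The Dirichlet problem $-w''=\nu Kw$ on $(0,T/2)$ has the eigenfunction $U$, with $\nu=1$. As $U$ has one sign, $\nu=1$ is the first eigenvalue and is simple. Therefore
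\[
\dist_{L^2(K\,dy)}(w,\mathcal N)^2\le\nu_2^{-1}\int w'^2,\qquad\nu_2>1 .
\]
The set $\{w:\int w=0,\ \int w'^2\le1\}$ is compact in $L^2(K\,dy)$. On it, the orthogonal projections onto $\operatorname{span}\{U,1,\bw,\dots,\bw^j\}$ converge uniformly to the projection onto $\mathcal N$. They all fix the constants, so one of them works with any $\theta\in(\nu_2^{-1},1)$.
\end{proof}

Let $\Omega=\mathbb T_L\times\mathbb T_T$, and let $N$ be as in Section \ref{s2} for the function $\Psi$ on $\Omega$.

\begin{lemma}\label{rem}
Suppose that $v\in H^1(\Omega)$ and $\|v\|_{L^\infty}+\|\nabla v\|\le Cb$. Then, uniformly as $b\to0$,
\[
2\int_\Omega N(\Psi,v)\le\int_\Omega Kv^2-g_*\int_\Omega\dist(\Psi+v,[s_-,s_+])^2+o(b^{5/2}).
\]
\end{lemma}

\begin{proof}
Normalize $G_0=G$ on $[s_-,s_+]$. Then $G\le G_0-\frac12g_*\dist(\cdot,[s_-,s_+])^2$. So it suffices to show that $\int_\Omega r(\Psi,v)=o(b^{5/2})$, where
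\[
r(s,z)=G_0(s+z)-G_0(s)-g(s)z-\tfrac12g'(s)z^2=o(z^2).
\]
Define $R(s,z)=\int_0^z[G_0(s+t)-G_0(s)-g(s)t]\,dt$. Then $\partial_sR=r$, $|R|\le C|z|^3$ and $|\partial_zR|\le Cz^2$. Consequently
\[
U\,r(\Psi,v)=\partial_y[R(\Psi,v)]-\partial_zR(\Psi,v)\,\partial_yv .
\]
Let $\chi(y)\in[0,1]$ vanish within distance $\eta$ of the two zeros of $U$, equal $1$ beyond distance $2\eta$, and satisfy $|\chi'|\le C/\eta$. These zeros are simple, so $\|(\chi/U)'\|_{L^1}\le C/\eta$ and $\|\chi/U\|\le C\eta^{-1/2}$. Integrating by parts,
\[
\Big|\int_\Omega\chi\,r(\Psi,v)\Big|\le\frac{Cb^3}\eta,\qquad\text{while}\qquad\Big|\int_\Omega(1-\chi)\,r(\Psi,v)\Big|\le\eta\cdot o(b^2).
\]
Take $\eta=A\sqrt b$, let $b\to0$, and then let $A\to\infty$.
\end{proof}

\subsection{Proofs of the statements on shear flows}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
We use Lin's theorem \cite{Lin} (see also \cite{LX}), which states the following. Let $U\in C^2[0,H]$ vanish somewhere and satisfy $U''+KU=0$, with $K$ bounded and positive. Suppose that the lowest Dirichlet eigenvalue of $-\partial_y^2-K$ is $-k_{\max}^2<0$. Then Rayleigh's equation has a growing mode for each wave number in $(0,k_{\max})$.

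Here $U$ has a zero by Lemma \ref{zero}, and $\kappa<0$ means $k<k_{\max}$. So Lemma \ref{inst} applies with $\mathcal X=L^2(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii) and (iii)]
By Lemma \ref{burton} it suffices to exclude a competing sequence $\omega=\omega_n$. If one exists, $\bw$ is not constant on $D$. We omit the index $n$ and pass to subsequences freely. Since $H\le T$, we regard $D$ as a subset of $\Omega$ and extend $\omega$ by $\bw$. The extension lies in the weak closure of the rearrangement class of $\bw$ on $\Omega$.

\smallskip
\noindent\emph{Step 1: the energy on the torus.}
Let $w\in L^2(\Omega)$ have mean zero, with $w^\perp=0$ outside $D$. Define $\mathcal Sw$ as the sum of two terms: the periodic mean-zero solution of $-\partial_y^2u^0=w^0$, and $\G w^\perp$ extended by zero. Then $\mathcal S$ is symmetric and $\langle w,\mathcal Sw\rangle=\|\nabla\mathcal Sw\|^2$.

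Put $h=\omega-\bw$. The conditions $\int_Dh=\int_Dyh=0$ say that $\G h^0$ has zero derivative on both walls. So its extension by zero equals $\mathcal Sh^0$ up to a constant. By \eqref{En},
\begin{equation}\label{tor}
E(\omega)-E(\bw)=\tfrac12\langle\omega,\mathcal S\omega\rangle-\tfrac12\langle\bw,\mathcal S\bw\rangle,\qquad(\mathcal Sh^0)'=0\ \text{ on }[H,T].
\end{equation}

\smallskip
\noindent\emph{Step 2: the shift.}
A subscript $\alpha$ will denote the shift $y\mapsto y+\alpha$. Choose $\alpha$ to maximize $\langle\omega,\Psi_\alpha\rangle$, and put
\[
\varrho=\omega-\bw_\alpha,\qquad u=\mathcal S\varrho,\qquad b=\|\varrho\|,\qquad d=-\langle\varrho,\Psi_\alpha\rangle .
\]
The choice of $\alpha$ gives $\langle\varrho,U_\alpha\rangle=0$ and $d\le-\langle h,\Psi\rangle\to0$. By Lemma \ref{ineq}(b), $b\to0$. Hence $\bw_\alpha\to\bw$, and we may take $\alpha\to0$.

The quantity $\langle\bw_\alpha,\mathcal S\bw_\alpha\rangle$ does not depend on $\alpha$. So \eqref{tor} gives $E(\omega)-E(\bw)=\frac12\|\nabla u\|^2-d$, and therefore
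\begin{equation}\label{size}
cb^2\le d\le\tfrac12\|\nabla u\|^2\le Cb^2 .
\end{equation}
The second part of \eqref{tor} becomes
\begin{equation}\label{shift}
U(y+\alpha)-U(y)=-(u^0)'(y),\qquad H\le y\le T .
\end{equation}

We claim that $b>0$ for large $n$. Otherwise, along a subsequence, $u=0$ and $\alpha\ne0$. Say $\alpha>0$; the other case is the same at the other wall. Divide \eqref{shift} by $\alpha$ and pass to the limit. This gives $\bw=0$ on $[H,T]$, so $\bw(0)=0$ and $\int_0^H\bw=0$. The extrema of $\Psi$ are nondegenerate, so $U(0)\ne0$, and $\bw$ is monotone near $0$. At $y=T$, \eqref{shift} says that $\int_0^\alpha\bw=0$. Thus $\bw=0$ on $[0,\alpha]$, and the flow is a free jet. This is excluded in both (ii) and (iii).

\smallskip
\noindent\emph{Step 3: the main inequality.}
Let $\ell=c\,U_\alpha+f(\bw_\alpha)$ be given by Lemma \ref{zonal} for $u^0$ and the shifted profile. Its coefficients are $O(b)$. By Lemma \ref{ineq}(c) and \eqref{size}, $\langle\varrho,\ell\rangle=O(b^3)$.

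Put $v=u-\ell$. Elliptic regularity gives $\|v\|_{L^\infty}+\|\nabla v\|\le Cb$. By Lemma \ref{ineq}(a),
\[
\tfrac12\|\nabla u\|^2\ge d\ge\|\nabla u\|^2-\int_\Omega N(\Psi_\alpha,v)-Cb^3 .
\]
We bound the integral by Lemma \ref{rem}. Since $K_\alpha$ depends only on $y$,
\[
\int_\Omega K_\alpha v^2=\int_\Omega K_\alpha(u^0-\ell)^2+\int_\Omega K_\alpha(u^\perp)^2\le\theta\|\nabla u^0\|^2+\int_DK(u^\perp)^2+C|\alpha|b^2 .
\]
For the last term we moved the shift onto $(u^\perp)^2$, whose gradient is $O(b^2)$ in $L^1$. Writing $\mathcal Q(w)=\int_D(|\nabla w|^2-Kw^2)$, we arrive at
\begin{equation}\label{main}
(1-\theta)\|\nabla u^0\|^2+\mathcal Q(u^\perp)+g_*\int_\Omega\dist(\Psi_\alpha+v,[s_-,s_+])^2\le C|\alpha|b^2+o(b^{5/2}).
\end{equation}

The lowest eigenvalue of $\mathcal Q$ on $\{w\in H^1_0(D):w^0=0\}$ is $\kappa$. If $\kappa>0$, then $\mathcal Q(u^\perp)\ge c\|\nabla u^\perp\|^2$. So \eqref{main} gives $\|\nabla u\|=o(b)$, which contradicts \eqref{size}. This proves (iii), and (ii) for $\kappa>0$.

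\smallskip
\noindent\emph{Step 4: the critical case $\kappa=0$, $K>0$.}
Now \eqref{main} gives $\|\nabla u^0\|=o(b)$ and $\mathcal Q(u^\perp)=o(b^2)$. The functions $u^0/b$ and $u^\perp/b$ are bounded in $H^2(\mathbb T_T)$ and $H^2(D)$. Hence $u^0/b\to0$ in $C^1$ and $\ell/b\to0$ uniformly. Also $u^\perp/b$ converges in $H^1$ and uniformly to a null vector of $\mathcal Q$, which is nonzero by \eqref{size}. Thus
\[
v/b\to a\,\phi(y)\cos k(x-x_0)\quad\text{uniformly on }D,\qquad a>0 .
\]

The numbers $U'(0)$ and $U''(0)=-K(0)U(0)$ are not both zero. By \eqref{shift} at $y=T$,
\[
\alpha^2\le C|U(\alpha)-U(0)|=o(b).
\]
So the right side of \eqref{main} is $o(b^{5/2})$.

Let $y_1$ be as in Lemma \ref{zero}. Say $\Psi(y_1)=s_+$; a minimum is treated in the same way. For small fixed $c>0$ and large $n$, we have $\Psi_\alpha+v\ge s_++\frac14a\phi(y_1)b$ on the set
\[
\big\{\cos k(x-x_0)\ge\tfrac12,\ \ |y+\alpha-y_1|\le c\sqrt b\big\}.
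\]
Its measure is a fixed multiple of $\sqrt b$. As $g_*>0$, the left side of \eqref{main} is at least $c'b^{5/2}$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $w=\partial_x\Psi\in H_0^1(D)$ satisfies $w^0=0$ and $-\Delta w=Kw$. Hence $\mu\|w\|^2\le\|\nabla w\|^2=\int Kw^2\le\mu\|w\|^2$. If $w\ne0$, it is a multiple of some $\cos k(x-x_0)\sin(\pi y/H)$, and then $K\equiv\mu$. For a shear flow, $K\le\mu$ gives $\kappa\ge0$, with equality only if $K\equiv\mu$. So Theorem \ref{thm1}(ii) or (iii) applies.

Now let $K\le4\pi^2/H^2$ on $[0,H]$. If $T<H$, this bound holds on a full period. By Sturm comparison, consecutive zeros of $U$ are then at least $H/2$ apart, so $T\ge H$. This contradiction proves \eqref{H}.

For a free jet $U(0)=U(H)$. Since $\frac12U^2+G_0(\Psi)$ is constant, both $\Psi(0)$ and $\Psi(H)$ minimize $G_0$. So $\bw(0)=\bw(H)=0$, and
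\[
\int_0^H\bw^2=\int_0^HKU^2\ge\frac{H^2}{4\pi^2}\int_0^H\bw'^2 .
\]
By the equality case of Wirtinger's inequality, $\bw$ is a sinusoid. It therefore cannot vanish near a wall.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
In both cases we give a nonconstant continuous path $s\mapsto\omega_s\in\mathcal R\cap\mathcal I$ with $\omega_0=\bw$ and constant energy. It defines an admissible map that starts at $\bw$ and leaves it.

For a free jet, translate $\bw$ by $s$ towards a wall near which it vanishes, and fill in with zero. The primitive $V(y)=\int_0^y\omega_s$ is merely translated. So $I=-L\int V$ and $E=\frac L2\big(\int V^2-\frac1H(\int V)^2\big)$ are unchanged.

Next let $\Psi=\sin m(y-H/2)$. If $m^2>\mu$, then $\kappa=\mu-m^2<0$ and Theorem \ref{thm1}(i) applies. Otherwise $T=2\pi/m<H$. For $0\le s\le(H-T)/2$, put $\eta=y-H/2-s$, so that $\bw=m^2\sin m(\eta+s)$. On the window $|\eta|<T/2$, replace $\bw$ by $m^2\sin m(\eta-s)$. The result $\omega_s$ lies in $\mathcal R$.

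The difference $h=\omega_s-\bw$ vanishes outside the window. On the window,
\[
h=-2m^2\sin(ms)\cos m\eta,\qquad\G h=-2\sin(ms)(1+\cos m\eta).
\]
Thus $I(h)=0$ and $\langle h,\Psi\rangle=-LTm^2\sin^2(ms)=-\frac12\langle h,\G h\rangle$. By \eqref{En}, $E(\omega_s)=E(\bw)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

Use the variables $X=kx$ and $Z=\pi y/H-\pi/2$, and normalize $D$ to have measure one. With $\sigma=4H^2/L^2$,
\[
\Psi=\cos X\cos Z,\qquad\mu\G=(\sigma+1)(-\sigma\partial_X^2-\partial_Z^2)^{-1}.
\]
Put $\cL=1-\mu\G$. Then $\mu q(w)=\langle\cL w,w\rangle$ and $\mathcal A=-B\cL$. On the mode $e^{ijX}\sin n(Z+\pi/2)$, the operator $\cL$ is multiplication by
\begin{equation}\label{eig}
1-\frac{\sigma+1}{\sigma j^2+n^2}.
\end{equation}
Both $W$ and $\cL$ split according to parity in $X$ and in $Z$. Let $\mathcal X_e$ be the space of functions even in both variables, and $\mathcal X_o$ the space of those odd in both. The space $W_e=W\cap\mathcal X_e$ does not depend on $\sigma$.

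\begin{lemma}\label{other}
If $\sigma\le6$, then $q(w)>0$ for every nonzero $w\in W$ orthogonal to $\mathcal X_e$.
\end{lemma}

\begin{proof}
On functions odd in $X$, \eqref{eig} is nonnegative. It vanishes only on multiples of $\partial_x\bw$, which are excluded.

Let $w$ be even in $X$ and odd in $Z$. Then $n$ is even, and \eqref{eig} is positive for $j\ne0$. Write $w^0=\sum_{i\ge1}c_i\sin2iZ$. Orthogonality to $y$ means $\sum(-1)^ic_i/i=0$. Hence $c_1^2\le(\frac{\pi^2}6-1)S$, where $S=\sum_{i\ge2}c_i^2$. Therefore
\[
2\langle\cL w^0,w^0\rangle\ge-\tfrac34c_1^2+\tfrac9{16}S\ge\Big(\tfrac9{16}-\tfrac34\big(\tfrac{\pi^2}6-1\big)\Big)S,
\]
and the last constant is positive.
\end{proof}

Define
\[
\nu(\sigma)=\max\{\mu\langle w,\G w\rangle:w\in W_e,\ \|w\|=1\}.
\]

\begin{lemma}\label{thr}
There is $\sigma_*\in(5,6)$ such that $\nu(\sigma)<1$ for $\sigma<\sigma_*$ and $\nu(\sigma)>1$ for $\sigma>\sigma_*$.
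\end{lemma}

\begin{proof}
With $t=\sigma/(\sigma+1)$,
\[
\mu\langle w,\G w\rangle=\sup_{u\in H_0^1}\big(2\langle w,u\rangle-t\|\partial_Xu\|^2-(1-t)\|\partial_Zu\|^2\big).
\]
So $\nu$ is a finite convex function of $t\in(0,1)$. It suffices to prove that $\nu<1$ for $\sigma<3$ and for $\sigma=5$, and that $\nu(6)>1$.

\smallskip
\noindent\textbf{Case 1:} $\sigma<3$. For $w\in W_e$, the function $w^0$ has mean zero. Expanding it in the functions $\cos2iZ$, $i\ge1$, gives $\mu\langle w^0,\G w^0\rangle\le\frac{\sigma+1}4\|w^0\|^2$. Since $w^\perp$ is orthogonal to $\Psi$, \eqref{eig} is positive on all its modes. Hence $\nu<1$.

\smallskip
\noindent\textbf{Case 2:} $\sigma=5$. On $\mathcal X_e\cap\Psi^\perp$, the operator $\cL$ is invertible. It has exactly one negative eigenvalue there, namely $-5$, with eigenfunction $\cos Z$. This space contains
\[
f=\tfrac13+|\Psi|=\tfrac13+\tfrac2\pi\cos Z+\big(|\cos X|-\tfrac2\pi\big)\cos Z,
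\]
and $W_e\perp f$. The orthogonal complement of $f$ is the $\cL$-orthogonal complement of $\cL^{-1}f$. So $\cL$ is positive on it provided that $\langle\cL^{-1}f,f\rangle<0$.

Put $z=\sqrt6\,\pi/2$. Then $\cL^{-1}1=\cos(\sqrt6Z)/\cos z$, whose mean is $\tan z/z$. The last term of $f$ contains only modes with $|j|\ge2$, on which $\cL\ge5/7$. Thus
\[
\langle\cL^{-1}f,f\rangle\le\frac{\tan z}{9z}-\frac8{15\pi^2}-\frac2{5\pi^2}+\frac7{10}\Big(\frac12-\frac4{\pi^2}\Big)=\frac{\tan z}{9z}+\frac7{20}-\frac{56}{15\pi^2}.
\]
Here $z>3.84$ and $0<\tan z<0.86$, so the first term is less than $0.025$. Also $56/(15\pi^2)>0.378$. The sum is therefore negative.

\smallskip
\noindent\textbf{Case 3:} $\sigma=6$. Take $w=\cos2Z-\cos2X$, so that $\|w\|=1$. On the square $|X|,|Z|<\pi/2$, exchanging $X$ and $Z$ preserves $\Psi$ and changes the sign of $w$. The same holds on its translate by $\pi$ in $X$. Hence $w\in W_e$. With $a=\sqrt6\,\pi>7$,
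\[
\mu\G w=\frac74(1+\cos2Z)-\frac7{24}\Big(1-\frac{\cosh\sqrt{24}\,Z}{\cosh a}\Big)\cos2X .
\]
Consequently
\[
\mu\langle w,\G w\rangle=\frac78+\frac7{48}\Big(1-\frac{\tanh a}a\Big)>\frac78+\frac18=1.\qedhere
\]
\end{proof}

The next lemma is an instance of the theory of separable Hamiltonian equations of Lin and Zeng \cite{LZ}. We give a direct proof.

\begin{lemma}\label{grow}
If $\nu(\sigma)>1$, then $\mathcal A$ has a positive eigenvalue on $\mathcal X=\mathcal X_e\oplus\mathcal X_o$.
\end{lemma}

\begin{proof}
The operator $B$ exchanges $\mathcal X_e$ and $\mathcal X_o$. Let $V$ be the intersection of its domain with $\mathcal X_o$. Each level set $\{\Psi=s\}$, $0<|s|<1$, is a single closed streamline, so $\ker B$ consists of the functions of $\Psi$. By skew-adjointness and parity, $BV$ is dense in $W_e$.

By \eqref{eig}, $\cL$ is positive and invertible on $\mathcal X_o$. Minimize
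\[
\langle\cL B\xi,B\xi\rangle=\|B\xi\|^2-\mu\langle B\xi,\G B\xi\rangle\quad\text{over }\xi\in V,\ \ \langle\cL^{-1}\xi,\xi\rangle\le1 .
\]
The infimum is negative because $\nu>1$. Since $B\xi=\operatorname{div}(\xi\nabla^\perp\Psi)$, we have $\langle B\xi,\G B\xi\rangle\le C\|\xi\|^2$. So a minimizing sequence is bounded in the graph norm of $B$. As $\G$ is compact, a minimizer $\xi$ exists.

Write the minimum as $-\gamma^2$, with $\gamma>0$. The constraint is an equality at $\xi$, and
\[
\langle\cL B\xi,B\eta\rangle=-\gamma^2\langle\cL^{-1}\xi,\eta\rangle\qquad\text{for all }\eta\in V .
\]
By parity this holds on the whole domain of $B$. Hence $B\cL B\xi=\gamma^2\cL^{-1}\xi$. The function $w=\gamma\cL^{-1}\xi-B\xi$ is nonzero and satisfies $-B\cL w=\gamma w$. It lies in the domain of $B$, because $\cL w$ and $\G w$ do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\rho_*=\sqrt{\sigma_*}/2$. For $\sigma<\sigma_*$, stability follows from Lemmas \ref{second}, \ref{other} and \ref{thr}.

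For $\sigma>\sigma_*$, Lemmas \ref{inst} and \ref{grow} give smooth solutions in $\mathcal X$ that start arbitrarily close to $\bw$ and reach the set
\[
\Sigma=\{\omega\in\mathcal X:\|\omega-\bw\|_{L^1}=\varepsilon\},
\]
where $0<\varepsilon<\min\{\varepsilon_1,\|\bw\|_{L^1}\}$ is fixed. The only elements of $\mathcal O$ with the symmetry of $\mathcal X$ are $\pm\bw$. As $\mathcal O$ is compact, $\Sigma$ has positive $L^1$ distance from $\mathcal O$. So the flow is unstable.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s5}

We obtain the flows by the usual bifurcation of cat's eyes from a neutral mode, as in \cite{LL}, and then verify the hypothesis of Lemma \ref{second}.

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: bifurcation.} Put $z=y-H/2$. For $t>0$, the function $\Psi_t=\log\cosh tz$ solves \eqref{eq} with
\[
g_t(s)=-t^2e^{-2s},\qquad K_t=2t^2\sech^2tz .
\]
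By scaling, $\kappa(t)=k^2+t^2e(t)$, where $e(t)$ is the lowest Dirichlet eigenvalue of $-\partial_z^2-2\sech^2z$ on $(-tH/2,tH/2)$. The function $e$ is smooth and nonincreasing. It is positive for small $t$ and tends to $-1$ as $t\to\infty$. So there is $t_0$ with $\kappa(t_0)=0$ and $\kappa'(t_0)<0$. Let $\Psi$, $K$ and $\phi$ correspond to $t_0$.

The second Dirichlet eigenfunction of $-\partial_z^2-K$ is odd in $z$. Its eigenvalue is positive, because $\Psi'$ solves $U''+KU=0$ and is positive on $(0,H/2]$. Hence, on functions even in $x$, the Dirichlet kernel of $-\Delta-K$ is spanned by $\phi\cos kx$.

Apply the Crandall--Rabinowitz theorem \cite{CR} to
\[
-\Delta v=g_t(\Psi_t+v)-g_t(\Psi_t),\qquad v|_{\partial D}=0,
\]
in H\"older spaces of functions even in $x$. The transversality condition is $\kappa'(t_0)\ne0$. We obtain smooth non-shear solutions of \eqref{eq},
\[
\Psi^s=\Psi_{t(s)}+s\phi\cos kx+O(s^2)\ \text{ in }C^2,\qquad t(s)=t_0+O(s),
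\]
with $K^s=K+O(s)>0$. Let $q_s$ and $W_s$ be the form and the space of Lemma \ref{second} for $\Psi^s$.

\smallskip
\noindent\emph{Step 2: stability for small $s>0$.}
Suppose that along a sequence $s\to0^+$ there are $w\in W_s$ with $\|w\|=1$ and $q_s(w)\le0$. Then $q_0(w)\le Cs$, and $\langle w,\Psi^j\rangle=O(s)$ for each power $\Psi^j$ of $\Psi$.

By Step 1, $q_0$ is positive on odd functions of $z$. The polynomials in $\Psi$ are dense in the even functions of $z$. Since $\G$ is compact, there is therefore an integer $J$ such that
\[
q_0(w^0)+J\sum_{j=0}^J\langle w^0,\Psi^j\rangle^2\ge J^{-1}\|w^0\|^2\qquad\text{for all }w^0\in L^2(0,H).
\]
Indeed, a weak limit of normalized counterexamples as $J\to\infty$ would be odd and nonzero, with $q_0\le0$.

On functions with zero $x$-average, $q_0$ is nonnegative because $\kappa(t_0)=0$. Its kernel is spanned by $K\phi\cos kx$ and $K\phi\sin kx$, and it is coercive on the orthogonal complement. Together these facts give
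\[
w=K\phi\,(a\cos kx+a'\sin kx)+O(\sqrt s)\quad\text{in }L^2 .
\]
Orthogonality to the $x$-derivative of the vorticity of $\Psi^s$ forces $a'\to0$. Hence $|a|\ge c>0$.

Consider the set $A=\{\Psi^s<-\frac12s\phi(H/2)\}$. Since $cz^2\le\Psi_{t(s)}\le Cz^2$, we have $|A|\ge c\sqrt s$. Moreover, for small $s$, $|z|\le C\sqrt s$ and $\cos kx\le-\frac13$ on $A$. The indicator of $A$ is a function of $\Psi^s$, so $\int_Aw=0$. This gives
\[
c|A|\le C\sqrt s\,|A|^{1/2},
\]
that is, $|A|\le Cs$. This contradicts the lower bound on $|A|$. By Lemma \ref{second}, $\Psi^s$ is stable for all small $s>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A1} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, \emph{Dokl. Akad. Nauk SSSR} 162 (1965), 975--978.
\bibitem{A2} V. I. Arnold, On an a priori estimate in the theory of hydrodynamical stability, \emph{Amer. Math. Soc. Transl.} 79 (1969), 267--269.
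\bibitem{BGS} C. Bardos, Y. Guo and W. Strauss, Stable and unstable ideal plane flows, \emph{Chinese Ann. Math. Ser. B} 23 (2002), 149--164.
\bibitem{B} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 149--163.
\bibitem{CCDV} G. Cao-Labora, M. Colombo, M. Dolce and P. Ventura, Instability of two-dimensional Taylor--Green vortices, arXiv:2601.23040.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.
\bibitem{LL} Y. C. Li and Z. Lin, A resolution of the Sommerfeld paradox, arXiv:0904.4676.
\bibitem{LLZ} S. Liao, Z. Lin and H. Zhu, On the stability and instability of Kelvin--Stuart cat's-eye flows, arXiv:2304.00264.
\bibitem{Lin} Z. Lin, Instability of some ideal plane flows, \emph{SIAM J. Math. Anal.} 35 (2003), 318--356.
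\bibitem{LinCMP} Z. Lin, Some stability and instability criteria for ideal plane flows, \emph{Comm. Math. Phys.} 246 (2004), 87--112.
\bibitem{LinIMRN} Z. Lin, Nonlinear instability of ideal plane flows, \emph{Int. Math. Res. Not.} 2004, no. 41, 2147--2178.
\bibitem{LX} Z. Lin and M. Xu, Metastability of Kolmogorov flows and inviscid damping of shear flows, arXiv:1707.00278.
\bibitem{LZ} Z. Lin and C. Zeng, Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars, \emph{Comm. Pure Appl. Math.} 75 (2022), 2511--2572.
\bibitem{WWZ} F. Wang, G. Wang and B. Zuo, On the positive constant in Arnold's second stability theorem for a bounded domain, arXiv:2505.06807.
\bibitem{WZZ} F. Wang, X. Zhu and B. Zuo, Stability and instability of first Laplacian eigenstates for the Euler equation on a square 2-torus, arXiv:2612.33924.
\bibitem{W} G. Wang, Nonlinear stability of plane ideal flows in a periodic channel, arXiv:2503.23857.
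\bibitem{WG1} G. Wolansky and M. Ghil, An extension of Arnol'd's second stability theorem for the Euler equations, \emph{Phys. D} 94 (1996), 161--167.
\bibitem{WG2} G. Wolansky and M. Ghil, Nonlinear stability for saddle solutions of ideal flows and symmetry breaking, \emph{Comm. Math. Phys.} 193 (1998), 713--736.
\end{thebibliography}

\end{document}
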